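\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\LAF}{\textsc{LocateAndFree}}

\title{Universal Reconfiguration of Grid Districting Plans:\\
Constant Extra Slack Suffices, and Some Is Necessary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{districting plan} partitions the $n\times n$ grid into $k$ connected districts whose sizes are within a \emph{slack} $s$ of $n^2/k$. The Markov chains used to detect gerrymandering change a plan by \emph{flips}, which reassign one cell, or by \emph{recombinations}, which redraw two districts. Whether these moves connect the nearly balanced plans of a large grid has been open for every fixed $k>3$.

We show that the answer is negative in general, but only by an additive constant in the slack. If the districts have at least $6k^2$ cells, any two plans with slack $s$ are connected by flips through plans with slack $s+k^2$. The best previous bound for general $k$ required slack $n^2/k$. A variation uses polynomially many flips at the price of more slack. Conversely, for $k=30$, every large $n$ divisible by $30$, and every slack from $0$ to $5\%$ of the district size, we construct a plan that no recombination can change. This disproves two conjectures of Tucker-Foltz.
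\end{abstract}

\section{Introduction}

A \emph{plan} is a partition of a graph with $N$ vertices into $k$ connected \emph{districts}. It has \emph{slack} $s$ if every district size differs from $t=N/k$ by at most $s$. A standard test for gerrymandering compares a plan with random ones, sampled by a Markov chain. The chain either \emph{flips} one vertex into another district, or merges two adjacent districts and splits them anew (a \emph{recombination}, as in the ReCom chain~\cite{recom}). Such a chain can only sample plans that it can reach. We therefore want reconfiguration to be \emph{universal}, meaning that all allowed plans are connected by moves.

With little or no balance the problem is well understood. Flips are universal in $2$-connected graphs if sizes are unrestricted~\cite{flips}. Akitaya, Korman, Korten, Souvaine, and T\'oth~\cite{ham} proved that recombination is universal in Hamiltonian graphs when $s\ge t$, which lets a district shrink to one vertex. They also gave Hamiltonian planar graphs in which it fails for $s$ close to $t/3$. In practice the slack is a few percent of $t$, so attention has turned to lattices.

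For small slack the positive results concern three districts or very small ones. Cannon~\cite{cannon} proved universality for three simply connected districts with slack $1$ in a triangular region of the triangular lattice, and asked for an extension to more districts. Akitaya et al.~\cite{sosa} carried the result to the square grid. A recent account~\cite{bud} lists these as the broadest results known; see~\cite{emre} for further special cases.

On the negative side, Frieze and Pegden~\cite{fp} observed that flips can fail on grids under size constraints. Tucker-Foltz~\cite{locked} found \emph{locked} plans of grids, which admit no recombination with slack $0$, for $t\in\{3,4,5,6\}$. He also found locked plans with six districts when vertices have weights $1$ and $2$. For unweighted grids he conjectured that recombination with slack $0$ is universal for every fixed $k$ on all large enough square grids~\cite[Conjecture~1.2]{locked}, and that locked plans of finite grids exist only for boundedly many $t$.

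A similar problem arises in modular robotics. Abel, Akitaya, Kominers, Korman, and Stock~\cite{cubes} reconfigure sliding cubes even when every accessible cube is a cut vertex. Their procedure \LAF{} locates a suitable cube by depth-first post-order and frees it by first freeing a deeper one. The freed cubes are laid in a canonical chain. A plan resembles $k$ such robots packed with no empty space, and it presents the same obstacle, since all cells along a border may be cut vertices. We let a few cells act as empty space, use the post-order rule in Lemma~\ref{lem:locate}, and free cells by a recursion that runs from one district into another. To prove that it terminates we use the cascades from Gy\H{o}ri's proof of the Gy\H{o}ri--Lov\'asz theorem~\cite{gyori,ht}. Sweeps and canonical plans along a Hamiltonian cycle appear in~\cite{cannon} and~\cite{ham}, respectively.

\paragraph*{Contribution}
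Section~\ref{sec:def} fixes the model. In Section~\ref{sec:framework} we prove that $k^2$ extra slack makes flips, and hence recombinations, universal on the grid. No extra slack is needed if balance is instead measured by the smallest district or by the total deviation, provided the tolerance leaves more than $k^2$ cells to spare. Section~\ref{sec:algorithm} gives a version with polynomially many flips and extra slack $O(k^2\sqrt t)$.

In Section~\ref{sec:locked} we show that the extra slack cannot be dropped. We build locked plans with $30$ districts on arbitrarily large unweighted grids, for every slack up to $t/20$. The case $s=0$ refutes both conjectures above.

\section{Preliminaries: The Districting Model}\label{sec:def}

Let $G$ be the $n\times n$ grid graph, let $N=n^2$ and $k\ge2$, and call the vertices \emph{cells}. A set of cells is \emph{connected} if it is nonempty and induces a connected subgraph. A plan is a partition $(V_1,\dots,V_k)$ of the cells into connected sets. Two plans differ by a \emph{flip} if they disagree on one cell, and by a \emph{recombination} if they disagree on at most two districts. Moves are reversible, and every flip is a recombination.

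A cell $u$ of a connected set $K$ is \emph{nonarticulate} if $K-u$ is connected. If $P$ is a connected proper subset of $K$, then $K\setminus P$ contains a nonarticulate cell: extend a spanning tree of $P$ to one of $K$, and take the last cell added. We use this fact throughout.

Given lower bounds $\ell_1,\dots,\ell_k$, a plan is \emph{admissible} if $|V_i|\ge\ell_i$ for all $i$. A system of \emph{cores} is a family of disjoint connected sets $K_1,\dots,K_k$ with $|K_i|=\ell_i$. A plan is admissible exactly when it \emph{contains} such a system, that is, $K_i\subseteq V_i$ for all $i$. The $h=N-\sum_i\ell_i$ cells outside the cores are \emph{spare}. An \emph{exchange} replaces a core $K$ by $K-u+a$, where $u$ is nonarticulate in $K$ and $a$ is a spare cell adjacent to $K-u$.

The \emph{spiral} is the Hamiltonian path of $G$ that peels off the top row, the right column, the bottom row, the left column, and so on. A \emph{suffix} $X$ of the spiral consists of a rectangle $Q$ and part of a row or column along one side of $Q$. Both sides of $Q$ have length at least $\sqrt{|X|}-1$.

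\section{Reconfiguration Framework}\label{sec:framework}

Our main positive result is the following.

\begin{theorem}\label{thm:main}
Suppose that $\ell_i\ge4k^2+2$ for all $i$ and that $h>k^2$. Then any two admissible plans are connected by flips through admissible plans.
\end{theorem}

As in~\cite{cubes}, we move everything into a chain. The \emph{canonical cores} are the first $\ell_1$ cells of the spiral, the next $\ell_2$ cells, and so on. We show that flips can simulate exchanges, and that exchanges lead from any cores to the canonical ones.

\subsection{Structural Properties}

The first lemma uses the post-order rule of~\cite{cubes} to locate a cell that can be flipped.

\begin{lemma}\label{lem:locate}
Let $K_j\subseteq V_j$ be connected sets, one for each district. Let $a$ be a cell outside all of them that is adjacent to $K_i$. Then $a$ can be brought into $V_i$ by at most $N-\sum_j|K_j|$ flips, none of which involves a cell of any $K_j$.
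\end{lemma}

\begin{proof}
Let $a\in V_j$ with $j\ne i$. If $a$ is nonarticulate in $V_j$, flip it. Otherwise let $I$ be a component of $V_j-a$ that avoids $K_j$. Call a cell of $V_j$ \emph{exposed} if it has a neighbor outside $V_j$. Since $G-a$ is connected, $I$ has an exposed cell. Run a depth-first search of $V_j$ from a cell of $K_j$, and let $x$ be the exposed cell of $I$ that finishes first.

Suppose that $V_j-x$ has a component $J$ avoiding the root. Then $J\subseteq I$, because $V_j\setminus I$ is connected. The cells of $J$ are descendants of $x$, so none is exposed. Thus $x$ is a cut vertex of $G$, which is impossible. Hence $x$ is nonarticulate, and we flip it to a neighboring district and repeat. Every flip shrinks $V_j\setminus K_j$, which gives the bound.
\end{proof}

\begin{corollary}\label{cor:simulate}
Consider a plan that contains given cores.
\begin{enumerate}
\item For any exchange, at most $h$ flips lead to a plan containing the new cores.
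\item Flips lead to any other plan containing the same cores.
\end{enumerate}
In both cases all intermediate plans are admissible.
\end{corollary}

\begin{proof}
Part 1 is Lemma~\ref{lem:locate}. For part 2, grow each $K_i$ into its target district by one adjacent cell at a time, applying the lemma to each new cell.
\end{proof}

The grid has small cuts, but they separate only a few cells from the rest.

\begin{lemma}\label{lem:cut}
Let $X$ be a suffix with $|X|>(k+1)^2$, and let $W\subseteq X$ with $|W|\le k$. Then one component of $X\setminus W$ contains all but at most $k^2$ cells of $X\setminus W$.
\end{lemma}

\begin{proof}
Let $w=|W|$, and assume that $X\setminus Q$ lies in a column. Both sides of $Q$ exceed $k$. Hence some row of $X$ and some column of $Q$ avoid $W$, and all such rows and columns lie in one component. Every other cell of $X$ lies in one of at most $w$ rows and in one of at most $w+1$ columns. These cells include $W$, and $w(w+1)-w\le k^2$.
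\end{proof}

Next we show how to make any chosen cell spare without undoing earlier work.

\begin{definition}
A \emph{request} consists of a core cell $v$, a suffix $X$, and a connected subset $P$ of a core other than that of $v$. We require that $X$ contains $v$ and all spare cells, that $|P\cap X|\le1$, and that every core meeting $X$ lies in $X\cup P$. To \emph{serve} the request is to make $v$ spare by exchanges that remove only cells of $X\setminus P$.
\end{definition}

\begin{lemma}\label{lem:free}
Under the hypotheses of Theorem~\ref{thm:main}, every request can be served.
\end{lemma}

\begin{proof}
We record the recursion as a \emph{cascade}, following~\cite{gyori,ht}. This is a sequence $(w_0,R_0),\dots,(w_m,R_m)$ with $w_0=v$ and $|R_0|>k^2$ such that:
\begin{itemize}
\item[(a)] $w_r\in X\setminus P$ lies in a core $K$, and $R_r$ is a component of $K-w_r$ that contains $P$ if $K$ does;
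\item[(b)] for $r>0$, the cell $w_r$ has a neighbor in some $R_q$ with $q<r$;
\item[(c)] if $q<r$ and $w_q,w_r$ lie in the same core, then $R_q+w_q\subseteq R_r$.
\end{itemize}
Deleting $v$ splits its core into at most four components, so the largest one gives a cascade with $m=0$. We compare the vectors $(|R_0|,\dots,|R_m|)$ lexicographically, with a proper extension counting as larger. By (c) the $w_r$ are distinct, so there are finitely many vectors. It suffices to show that we can always make $v$ spare or obtain a larger vector.

\emph{Case 1: a spare cell $a$ is adjacent to some $R_r$.} Take the least such $r$ for this $a$, and let $K$ be the core of $w_r$. If $K\ne R_r+w_r$, let $u$ be a nonarticulate cell of $K$ outside $R_r+w_r$. Otherwise let $u=w_r$. In both cases $u\in X\setminus P$, and we replace $K$ by $K-u+a$. For $q<r$, the cell $a$ is not adjacent to $R_q$, and $u\notin R_q+w_q$. Thus the pairs with $q<r$ remain valid.

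If $u\ne w_r$, then the component $R_r$ has gained $a$. Dropping the later pairs gives a cascade with a larger vector. If $u=w_r$, then $w_r$ is now spare. For $r=0$ we are done. For $r>0$ we drop the pairs from $r$ on and repeat the argument with $a=w_r$, which by (b) is adjacent to an earlier $R_q$. The index decreases with each repetition. In the end either $v$ is spare, or some $R_q$ grows while all earlier ones are unchanged.

\emph{Case 2: no spare cell is adjacent to any $R_r$.} Let $Z=X\cap\bigcup_rR_r$. Form $W$ by taking the last $w_r$ of each core that has one. If the core of $P$ has none, add $P\cap X$ to $W$. Then $|W|\le k$, and $W\cap Z=\emptyset$ by (c). Both $R_0$ and the set of spare cells lie in $X\setminus W$ and have more than $k^2$ elements. By Lemma~\ref{lem:cut}, a path in $X\setminus W$ joins them. Hence some $u\in X\setminus(Z\cup W)$ is adjacent to $Z$.

By assumption $u$ lies in a core $K$, and $u\notin P$ because $P\cap X\subseteq Z\cup W$. We choose a component $R$ of $K-u$ as follows. If $K$ has a last pair $(w_q,R_q)$, take the component containing $R_q+w_q$. Otherwise take the one containing $P$ if $P\subseteq K$, and any component if not. Appending $(u,R)$ extends the cascade.
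\end{proof}

\subsection{Reconfiguring into a Canonical Plan}\label{sec:canonical}

\begin{lemma}\label{lem:canonical}
Any cores can be made canonical by serving $O(N+kn)$ requests and performing $O(N+kn)$ further exchanges.
\end{lemma}

\begin{proof}
We use the following step. Let $P$ be a connected proper subset of $K_i$, and let $v\in X\setminus K_i$ be adjacent to $P$. Unless $v$ is already spare, serve the request $(v,X,P)$. Then exchange $v$ for a nonarticulate cell of $K_i$ outside $P$. Now $P+v\subseteq K_i$.

We process the spiral in order. Let $v$ be the next cell, $X$ the suffix that starts at $v$, and $K_i$ the core that should contain $v$. The invariant is that all cells before $v$ lie in their canonical cores. Thus the earlier cores are complete, while the later cores and the spare cells lie in $X$. If $v\in K_i$, there is nothing to do. Otherwise, if $K_i\setminus X$ is nonempty, it is a subpath of the spiral ending next to $v$, and we apply the step with $P=K_i\setminus X$.

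If $K_i\subseteq X$, take a path in $X$ of length at most $2n$ from $K_i$ to $v$. Bring its cells into $K_i$ in turn, each time letting $P$ consist of the preceding cell of the path. This happens at most once per core.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose cores in each plan. By Lemmas~\ref{lem:free} and~\ref{lem:canonical} and part 1 of Corollary~\ref{cor:simulate}, each plan can be flipped to one that contains the canonical cores. Part 2 connects the two results.
\end{proof}

The proof is unaffected if edges are added to $G$, as in the triangular lattice. For maximum degree $\Delta$, the bound $4k^2+2$ becomes $\Delta k^2+2$. We now return to the usual balance conditions.

\begin{corollary}\label{cor:slack}
Let $s\le t-6k^2$.
\begin{enumerate}
\item Any two plans with slack $s$ are connected by flips through plans with slack $s+k^2$.
\item If $t$ and $s$ are integers and $s>k^2$, then flips are universal on the plans with $\sum_i\bigl||V_i|-t\bigr|\le2s$. For $k=3$ these are exactly the plans with slack $s$.
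\end{enumerate}
\end{corollary}

\begin{proof}
Two size vectors with slack $s$ are joined by a sequence of such vectors in which each step transfers one unit between two coordinates. Each vector is realized by cutting the spiral. For part 1 we may therefore assume that the first plan has sizes $n_i$ and the second has sizes at least $n_i-1$. Apply Theorem~\ref{thm:main} with $\ell_i=n_i-k-1$, so that $h=k^2+k$. Every admissible plan satisfies $n_i-k-1\le|V_i|\le n_i+k^2-1$.

The condition in part 2 says that the deficits $\max(0,t-|V_i|)$ sum to at most $s$. Given such a plan, choose integers $d_i$ that are at least these deficits and sum to $s$, and let $\ell_i=t-d_i$. All admissible plans satisfy the condition. They include the given plan and every plan with slack $0$, so Theorem~\ref{thm:main} applies. Finally, among three numbers with sum zero, the largest absolute value is half the sum of the absolute values.
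\end{proof}

\section{A Polynomial Algorithm}\label{sec:algorithm}

The proof of Lemma~\ref{lem:free} gives only an exponential bound on the number of exchanges. More spare cells allow us to avoid deep recursion.

\begin{theorem}\label{thm:poly}
Let $\ell=\min_i\ell_i$ and $c=16N/\sqrt\ell$. If $h>kc$, then any two admissible plans are connected by $O(N^4)$ flips through admissible plans.
\end{theorem}

Since $h\le N$, the hypothesis implies $\ell>256k^2$. We first divide the workspace into small regions, each of which leads to the part of a core that we want to grow.

\begin{lemma}\label{lem:lanes}
Let $X$ be a suffix with $|X|\ge\ell$, and let $R\subseteq X$ be connected with $|R|\ge(\ell-1)/4$. Then $X$ can be partitioned into connected sets, called \emph{lanes}, each of which meets $R$ and has at most $c$ cells.
\end{lemma}

\begin{proof}
Let $\rho=\lfloor\sqrt\ell/6\rfloor$. Replace each cell of $R\setminus Q$ by its neighbor in $Q$. The result is connected and has more than $(2\rho)^2$ cells. Grow a connected subset $R'$ of it until one side of its bounding box reaches $2\rho$. The sides of $Q$ are at least $4\rho$. By symmetry we may thus assume that $R'$ meets $2\rho$ consecutive rows and avoids the last $\rho$ of the $b$ columns of $Q$.

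Cut $Q$ in the middle of these rows. In each half, number the rows away from the cut, so that rows $1,\dots,\rho$ meet $R'$. Choose $\rho=r_0\le r_1\le\dots\le r_\rho$ with gaps at most $\lceil n/\rho\rceil$, where $r_\rho$ is the last row. Let $Q_0=\emptyset$, and for $1\le p\le\rho$ let $Q_p$ be the rectangle with columns $1,\dots,b-\rho+p$ and rows $\rho+1-p,\dots,r_p$.

The lanes are the sets $Q_p\setminus Q_{p-1}$. Each consists of the last column of $Q_p$ and at most $1+\lceil n/\rho\rceil$ rows of $Q_p$. It is therefore connected, and it meets $R'$ in row $\rho+1-p$. Finally, add each cell of $X\setminus Q$ to the lane of its neighbor in $Q$. Every lane now meets $R$ and has at most $N/\rho+4n\le c$ cells.
\end{proof}

\medskip\noindent\textbf{Algorithm} \textsc{Serve}$(v,X,P)$.
\begin{enumerate}
\item Let $R$ be a largest component left by deleting $v$ from its core. Compute the lanes.
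\item Give each core that meets $X$ a \emph{base}. This is $R$ for the core of $v$, it is $P$ for the core of $P$, and it is any single cell otherwise.
\item List the other cells of each such core so that each is adjacent to the base or to an earlier cell, with $v$ first in its list. The base is the first \emph{group} of the core, and each listed cell is the \emph{head} of a group of its own. At any time, the last nonempty group of a core is \emph{active}.
\item While $v$ is not spare:
\begin{enumerate}
\item Choose a lane that has a spare cell and meets no active group. In it, choose a spare cell $a$ adjacent to a core cell $y$ of the lane.
\item Add $a$ to the core and the group of $y$. From the active group of that core, remove a cell that is nonarticulate in the group and is not its head. If only the head remains, remove the head.
\end{enumerate}
\end{enumerate}

\subsection{Algorithm Analysis}

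\begin{lemma}\label{lem:fast}
If $h>kc$, the algorithm serves the request with at most $Nc$ exchanges.
\end{lemma}

\begin{proof}
Every group stays connected. Except for the group of $R$, the cells of a group that lie in $X$ stay within one lane. The group of $R$ is never active, because that of $v$ follows it. Hence the active groups meet at most $k$ lanes, and some other lane has a spare cell. That lane is connected and meets $R$, so $a$ and $y$ exist.

The group of $y$ is not active, so the active group of its core is not the base. Heads leave in reverse order, and so the original base together with the remaining heads is always connected. Each iteration is therefore an exchange that removes a cell of $X\setminus P$. A group never grows once it is active, so each of the at most $N$ groups accounts for at most $c$ iterations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
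Use Lemma~\ref{lem:fast} in place of Lemma~\ref{lem:free}. There are $O(N)$ requests, hence $O(N^2c)$ exchanges, and each costs at most $h$ flips. Part 2 of Corollary~\ref{cor:simulate} adds at most $h^2$ flips. Finally, $c<h\le N$.
\end{proof}

Suppose that $s\le t/2$ and that $t/k^2$ exceeds a suitable constant. We can then repeat the proof of part 1 of Corollary~\ref{cor:slack} with $\ell_i=n_i-\lceil33k\sqrt t\,\rceil\ge t/4$. Any two plans with slack $s$ are thus connected by $O(N^5)$ flips through plans with slack $s+O(k^2\sqrt t)$.

\section{Locked Plans}\label{sec:locked}

A plan is \emph{locked at slack $s$} if it has slack $s$ and every recombination that preserves slack $s$ leaves it unchanged, up to the names of the districts.

\begin{theorem}\label{thm:locked}
Let $k=30$ and let $n$ be a sufficiently large multiple of $30$. For every integer $s$ with $0\le s\le t/20$, the $n\times n$ grid has a plan that is locked at slack $s$.
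\end{theorem}

Other plans with slack $s$ exist, such as $30$ parallel strips, so recombination is not universal. By Corollary~\ref{cor:slack}, the same plan reaches every other plan with slack $s$ once $900$ more cells of slack are allowed.

\subsection{Construction Overview}

Let $U=t+s$ be the largest allowed size. Each district consists of a tree of \emph{thin} cells and two or three \emph{rooms}. A room is a connected set joined to the rest of its district by a single edge. There are three kinds of district. The sizes of the plugs are rounded so that the total is $30t$.
\begin{center}
\begin{tabular}{llll}
kind & number & size & room areas, up to $o(t)$\\\hline
dumbbell & $6$ & $U$ & $U/2$, $U/2$\\
tripod & $8$ & $U$ & $U/3$, $U/3$, $U/3$\\
plug & $16$ & $t-7s/8$ & $5t/12$, $5t/12$ (large) and $t/6-7s/8$ (small)
\end{tabular}
\end{center}
Each room is fenced by thin cells of a single other district. That district has size $U$, so it cannot take cells without giving some back. It cannot give up part of the fence without losing a whole room, and the areas rule out every such trade. The plugs fill the corners between the arms of the tripods, so that no dumbbell touches two arms.

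The construction has two phases. The \emph{assembly phase} fixes the adjacencies in a drawing of constant size. The \emph{inflation phase} gives the rooms their areas.

\subsection{Assembly Phase}

\begin{figure}[ht]
\begin{verbatim}
        . y 1 a 1 y . y * 2 . 2 a 2 . . . . . . . . . 2 c 2 . .
        . y 1 a 1 y y y 1 2 . 2 a 2 . . . . . . . . . 2 c 2 2 2
        y y 1 a 1 1 1 1 1 2 2 2 a 2 . . . . . . . . . 2 C B b b
        1 1 1 A A A A A A A A A A 2 2 2 2 2 2 2 2 2 2 2 C B 2 2
        c c c C C C C C e C C C C C C C C C C C C C C C C B 2 .
        1 1 1 1 1 1 1 C e C f f f f f f f f f f f f f f f B 2 2
        z z z z z z 1 C e C C C C C C f f f f f C C C C C B 3 3
        . . . . . z 1 C e e e e e e C f f f f f C 3 3 3 C B 3 .
        . . . . . z 1 C e C C C C C C C C C C f C 3 . 3 C B 3 3
        . . . . . z 1 C e C 1 1 1 1 1 3 3 3 C f C 3 . 3 C B b b
        . . . . . z 1 C e C 1 z z z 1 3 . 3 C f C 3 . 3 c 3 3 3
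        . . . . . z 1 C e C 1 z . z * 3 . 3 C f C 3 . 3 c 3 . .
\end{verbatim}
\caption{A block. Digits are thin cells of three dumbbells. The tripod has thin cells \texttt{C} and rooms \texttt{c}. One plug has thin cells \texttt{A}, large rooms \texttt{a}, and small room \texttt{e}. The other has \texttt{B}, \texttt{b}, and \texttt{f}. The \emph{centers} of \texttt{A}, \texttt{B}, and \texttt{C} are at (row, column) $(4,9)$, $(6,26)$, and $(9,15)$.}
\label{fig:block}
\end{figure}

We use two versions of the block in Figure~\ref{fig:block}.
\begin{itemize}
\item In a \emph{home block}, read \texttt{y} as \texttt{2} and \texttt{z} as \texttt{3}. The two cells \texttt{*} belong to the two rooms of dumbbell \texttt{1}.
\item In a \emph{plain block}, read \texttt{y} and \texttt{z} as dots, and \texttt{*} as \texttt{1}.
\end{itemize}
The dots divide the boundary of the figure into twelve \emph{ports}. In clockwise order from the left side they read
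\begin{center}
\texttt{z1c1y, y1a1y, y*2, 2a2, 2c2, 2b2, 23, 3b3, 3c3, 3CfC3, 3*z, z1CeC1z}.
\end{center}

A \emph{cable} is a bundle of up to three rectilinear paths of thin cells, its \emph{strands}, which run side by side and turn together. Consider a port that is a palindrome after the substitution. We prolong the strands on both sides of its middle cell and join them in nested order. This forms a cable, called a \emph{loop}, whose interior completes the room of the middle cell. In either version, the strands left over form three cables \texttt{12}, \texttt{23}, and \texttt{31}, in clockwise order. In a home block, \texttt{31} and \texttt{12} are the two sides of the first port.

Draw the graph of the cube in the plane. Name its faces $H_0,\dots,H_5$, with indices modulo $6$, so that $H_i$ is opposite $H_{i+3}$. Its vertices correspond to the six triples $\{i,i+1,i+2\}$ and to $\{0,2,4\}$ and $\{1,3,5\}$. Replace each edge by a cable with two strands, and let every strand that runs along $H_i$ belong to the dumbbell $D_i$. At the vertex $\{i,i+1,i+2\}$ put a home block in which \texttt{1} is $D_i$. Put plain blocks at the other two vertices. In each block, assign the remaining digits to match the incident cables. Away from the blocks, keep all cables far apart.

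What remains of the face $H_i$, including the dots that open onto it, is a room. In the home block of $D_i$ it is entered through the cells \texttt{c} of the first port, so it belongs to the tripod of that block. Every other tripod room lies inside a loop, which we call a \emph{long loop}.

\begin{lemma}\label{lem:structure}
The drawing has the following properties.
\begin{enumerate}
\item The thin cells of $D_i$ form a path between its two rooms, and this path contains exactly three long loops.
\item The adjacent pairs of districts $(X,Y)$ are $(D_i,D_{i+1})$, $(D_i,D_{i+2})$, and, in each block,
\begin{center}
\textup{\texttt{(C,1), (C,2), (C,3), (A,1), (A,2), (B,2), (B,3), (A,C), (B,C)}}.
\end{center}
In each pair, exactly one room of $X$ touches $Y$, the other rooms of $X$ touch third districts, and no room of $Y$ touches $X$.
\item If $Y$ is a dumbbell, then $X$ has a thin cell $z$ and a component $F$ of $X-z$, containing one room, such that $Y$ touches $X$ only in $F+z$. If $X$ is also a dumbbell, then $F$ meets no long loop, and the cells of $Y$ that touch $X$ lie between two long loops of $Y$.
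\item A cell of $Y$ that touches $X$ has exactly two neighbors in $Y$. They split the other six cells around it into two sides. It touches $X$ on one side only, and the other side contains a cell of a third district.
\item The complement of $X\cup Y$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a cable, each strand touches only its two neighbors in the cross-section. All adjacencies can therefore be read from Figure~\ref{fig:block}.

In its home block, dumbbell \texttt{1} runs from the upper \texttt{*} to the cable \texttt{12}, and from the lower \texttt{*} to the cable \texttt{31}. Neither piece has a long loop. In every other case a dumbbell crosses a block from one cable to the next and passes around exactly one room \texttt{c}. Since $H_i$ has four corners, part 1 follows.

The rooms \texttt{a} are fenced by \texttt{1} and \texttt{2}, the rooms \texttt{b} by \texttt{2} and \texttt{3}, and the rooms \texttt{c} by \texttt{1}, \texttt{2}, and \texttt{3}, one each. The rooms \texttt{e} and \texttt{f} are fenced by \texttt{C}. The rooms \texttt{*} of $D_i$ are fenced by \texttt{2} and \texttt{3}, which are $D_{i+1}$ and $D_{i+2}$. Contacts between thin cells add no other pairs. This is part 2.

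For part 3, if $X$ is a tripod or plug, let $z$ be its center. Each dumbbell touches at most one of the three components of $X-z$. If $X$ is a dumbbell, its contact with $Y$ starts at a room \texttt{*}, follows one of the two pieces above and one cube edge, and ends where the two strands part in the next block. Let $z$ be the last cell of $X$ in this contact. In each of the two blocks, $Y$ reaches its long loop only after leaving $X$.

For part 4, a dumbbell $Y=D_j$ outside its home block has $H_j$ on one side. The tripod that owns $H_j$ never appears on its other side. Inside its home block and the attached loops, it has \texttt{A} or \texttt{C} on one side and \texttt{y} or \texttt{z} on the other wherever it touches a plug or tripod. If $Y$ is a tripod, then its center touches no plug. Each of its cells that touches a plug has a dumbbell or the other plug on the opposite side.

Finally, the dumbbells are adjacent as in the octahedron, which is $4$-connected. Each tripod is adjacent to three dumbbells, and each plug to two dumbbells and a tripod. The adjacency graph of the districts is therefore $3$-connected, which gives part 5.
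\end{proof}

\subsection{Inflation Phase}

Rerouting cables preserves Lemma~\ref{lem:structure}. Put $\lambda=n^{3/2}$, and let $\alpha_R$ be the area listed in the table for room $R$. These values sum to $n^2$, and each exceeds $t/10$. All error terms below are uniform in $s$.

\begin{lemma}\label{lem:inflate}
The cables can be routed in the $n\times n$ grid so that every long loop has $\lambda+O(n)$ cells and there are $O(n)$ other thin cells. Without changing the number of thin cells of any district, we can then give the rooms any prescribed integer areas $\alpha_R+O(\lambda)$ with the correct sum.
\end{lemma}

\begin{proof}
Put the assembled drawing near the top of the grid, with a large constant spacing between cables away from the blocks. Call two rooms neighbors if a cable separates them. Take a spanning tree of this relation, rooted at the outer room.

We assign nested rectangles of height $n-O(1)$ to the rooms. The root gets all rows below the drawing. The rectangle of any other room $R$ has width $\lceil\sigma_R/n+n^{2/3}\rceil$, where $\sigma_R$ is the sum of $\alpha$ over the subtree of $R$. Pack the rectangles of the children at the left of their parent's rectangle, with constant margins on all sides. They fit and leave a width of $\Omega(n)$ unused, because the parent's own $\alpha$ is $\Omega(n^2)$.

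Process the nonroot rooms from the top of the tree down. When we reach $R$, its rectangle lies inside the parent room. Join the rectangle to the cable between $R$ and its parent by a corridor in the parent room, of constant width and length $O(n)$. Reroute the cable around the corridor and the rectangle, so that both become part of $R$. This pushes a disk into the parent along one boundary arc, so the parent stays connected. There are constantly many steps, and we choose each corridor narrow enough to pass through or beside the earlier ones.

Next, lengthen each long loop to $\lambda+O(n)$ by adding $\Theta(\sqrt n)$ teeth of constant width and length $\Theta(n)$. The teeth point into its rectangle from the upper half of the right side. This affects $O(\lambda)$ cells.

For each nonroot $R$, the total area of the rooms in its subtree now exceeds the prescribed total by $n^{5/3}+O(\lambda)>0$. Remove exactly this many cells from the lower right corner of the rectangle of $R$, in rows of length $\lceil n^{5/6}\rceil$, the last of which may be shorter. Let the cable follow the new boundary. Each strand is monotone around this corner before and after the change, so it keeps its length, and the parent gains what $R$ loses. Every subtree now has the prescribed total, and hence every room has the prescribed area.
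\end{proof}

We prescribe the areas so that each district has exactly its size from the table, and so that the two rooms of each dumbbell differ by at most one cell. By part 1 of Lemma~\ref{lem:structure}, every dumbbell room then has area
\begin{equation}\label{eq:room}
(U-3\lambda)/2+O(n).
\end{equation}

\subsection{No Recombination Is Possible}

Fix a pair $(X,Y)$ from Lemma~\ref{lem:structure}, and split $X\cup Y$ into two connected \emph{parts} of size at most $U$. Since $|Y|=U$, each part has at least $|X|\ge0.95t$ cells. We first show that the rooms cannot be regrouped.

\begin{lemma}\label{lem:rooms}
One part $Y'$ contains all rooms of $Y$. The other part $X'$ contains a room of $X$ that touches a third district.
\end{lemma}

\begin{proof}
Suppose that a set $Z\subseteq X\cup Y$ with $|Z|<|X|$ has only one neighbor $z$ in the rest of $X\cup Y$. Then $Z+z$ lies in one part, since otherwise the part avoiding $z$ would be contained in $Z$. In particular, a room that does not touch the other district of the pair is never split.

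\emph{Let $Y$ be a dumbbell.} Take $z$ and $F$ from part 3 of Lemma~\ref{lem:structure}. By the observation, $X\setminus F$ lies in one part $X'$. It includes a room that touches a third district. The other part satisfies $Y'\subseteq Y\cup F$. Suppose that $Y'$ misses a room of $Y$. We show that $|Y'|<|X|$, a contradiction.
\begin{itemize}
\item If $X$ is a tripod, then $|Y'|\le U/2+U/3+o(t)<U$.
\item If $X$ is a plug, then $|Y'|\le U/2+5t/12+o(t)\le\frac{113}{120}t+o(t)<0.95t$.
\item If $X$ is a dumbbell, extend the missed room along the path of $Y$ through the nearest long loop. This set does not touch $X$, so it is not split, and $Y'$ misses all of it. By~\eqref{eq:room} it has $|F|+\lambda+O(n)$ cells. Thus $|Y'|\le U-\lambda+O(n)<U$.
\end{itemize}

\emph{Let $Y$ be a tripod}, so that $X$ is a plug. The two large rooms of $X$ and the three rooms of $Y$ are not split. Note that $U/3\le0.35t<5t/12$. If the large rooms lie in different parts, then a part with at most one room of $Y$ has at most $|X|-5t/12+U/3+o(t)<|X|$ cells. Hence both large rooms lie in one part $X'$. If the other part $Y'$ misses a room of $Y$, then $|Y'|\le|X|-5t/6+2U/3+o(t)<|X|$, which is again impossible.
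\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locked}]
Take $X'$ and $Y'$ from Lemma~\ref{lem:rooms}, and choose $x\in X\cap X'$ adjacent to a third district. Suppose that $X'$ meets $Y$. Follow a path in $X'$ from $x$ to its first cell $y$ in $Y$. By part 4 of Lemma~\ref{lem:structure}, $Y-y$ has two components, each containing a room. Moreover, some cell $o\notin X\cup Y$ lies next to $y$, possibly diagonally, on the side opposite the path.

Continue the path by the segment from $y$ to $o$, and return to $x$ through the complement of $X\cup Y$, using part 5. This gives a closed curve $\gamma$ through cell centers. Pick a room cell in each component of $Y-y$. A path in $Y$ between these two cells crosses $\gamma$ exactly once, at $y$. Both cells lie in $Y'$, and a path in $Y'$ between them does not meet $\gamma$. Together these paths form a closed curve that crosses $\gamma$ exactly once, which is impossible in the plane.

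Thus $Y\subseteq Y'$. Since $|Y'|\le U=|Y|$, we conclude that $Y'=Y$ and $X'=X$.
\end{proof}

\section{Conclusions and Future Work}

With a fixed number of districts, recombination on large grids need not be universal, even with slack of $5\%$. Yet $k^2$ further cells of slack connect all the original plans, using flips alone. Several questions remain open.
\begin{itemize}
\item Our bounds leave the necessary extra slack between $1$ and $k^2$. Does it have to grow with $k$?
\item What is the smallest $k$ for which large grids have locked plans? Tucker-Foltz's separate conjecture for three districts and slack $0$~\cite[Conjecture~1.1]{locked} is not decided here.
\item Do polynomially many flips suffice when the extra slack depends only on $k$?
\item Does Theorem~\ref{thm:main} extend to cells with unequal populations?
\end{itemize}

\end{document}
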